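\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\sZ}{\mathsf{Z}}

\begin{document}

\title{A short proof of ultraviolet stability for QED in d=3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dimock's stability bound for weakly coupled lattice QED on a three dimensional torus. The fermion determinant is controlled by a deterministic estimate together with Gaussian concentration. No renormalization group flow or cluster expansion is needed. The counterterms are explicit: zero for the mass, and sixth order perturbation theory for the vacuum energy.
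\end{abstract}

\section{Introduction}

Let $\sZ(N,e)$ be the partition function of Wilson fermions with charge $e$ and positive mass, coupled to a non-compact abelian gauge field on the unit three-torus with lattice spacing $L^{-N}$. Dimock \cite{Dim22a} proved that for small $e$ the mass and energy counterterms can be chosen so that
\begin{equation} \label{stab}
\frac12 \leq \Big| \frac{\sZ(N,e)}{\sZ(N,0)} \Big| \leq \frac32 \qquad \text{for all } N.
\end{equation}
His proof uses Balaban's renormalization group and rests on two earlier papers \cite{Dim18}, \cite{Dim20}. It is surveyed in \cite{Dim22b}. We know of no other proof. Here we prove (\ref{stab}) without using any of the estimates in those papers.

We integrate out the fermions and study the logarithm $W(A)$ of the determinant. Let $V$ be $W$ with its quadratic part removed. The main estimate is
\begin{equation} \label{key}
|V(ta+h) - V(ta)| \leq C \big( t^6 + \|\nabla h\|^2 \big).
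\end{equation}
It holds for a typical sample $a$ of the free gauge field, small $t$, and a shift $h$ of any size. To get it we write $W$ as a sum over cubes of all sizes, each term being local and gauge invariant. In cubes where $h$ has little energy we use Taylor's formula. In the others we count eigenvalues, and the count is bounded by the energy of $h$. This is theorem \ref{thm1}. By Gaussian concentration, the distance from the gauge field to the typical fields has Gaussian tails. So (\ref{key}) shows that $V$ is nearly constant under the integral, which leads to theorem \ref{thm2}.

The tools are not new. Working with the determinant goes back in constructive field theory to \cite{Sei75}, \cite{BFS79}. The localization adapts Bauerschmidt's finite range decomposition \cite{Bau13} to the logarithm. Counting eigenvalues with cubes of variable size is Rozenblum's idea \cite{Roz72}. The factorization in lemma \ref{resolvent} is a simple form of the paracontrolled ansatz \cite{GIP15}, \cite{AlCh15}; a similar one is used in \cite{LaSc19}. The passage from a bound on shifts to exponential integrability follows Friz and Oberhauser \cite{FrOb10}. Closest in strategy is the construction of the two dimensional abelian Higgs model in \cite{BCCKM26}, by the variational method of \cite{BaGu20}. There too the central point is to bound a determinant under $H^1$ shifts of a rough gauge field. That is done with the diamagnetic inequality, which we do not use.

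\section{Statement of results}

\subsection{the model}

Fix an integer $L \geq 2$ and a mass $m>0$. Constants $C,c>0$ depend only on $L,m$ and may vary between formulas. Put $\ep = L^{-N}$ and $\bbT = (\ep\bbZ/\bbZ)^3$, with the sup metric. For functions, $\|f\|_q^q = \ep^3 \sum_x |f(x)|^q$ and $\|f\| = \|f\|_2$. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{(q)}$ is the Schatten norm.

A gauge field has components $A_\mu(x)$, $\mu=0,1,2$, which are real unless we say otherwise. Spinors have four components and may be periodic or antiperiodic. Let $\ga_0,\dots,\ga_3$ be Hermitian with $\{\ga_\mu,\ga_\nu\} = 2\delta_{\mu\nu}$. Let $S_\mu$ be the forward shift by one site in direction $\mu$, and $U_\mu = \exp(i\ep A_\mu) S_\mu$. The Wilson-Dirac operator, with the charge absorbed in $A$, is
\begin{equation} \label{dirac}
\fD_A = \ep^{-1} \sum_{\mu=0}^2 \Big[ 1 - \Big( \frac{1-\ga_\mu}{2}\, U_\mu + \frac{1+\ga_\mu}{2}\, U_\mu^{-1} \Big) \Big].
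\end{equation}

Let $\cH$ be the real Hilbert space of gauge fields whose components have mean zero. Its inner product $\langle\cdot,\cdot\rangle$ is defined by
\[
\langle A,A\rangle = \|\nabla A\|^2 = \|dA\|^2 + \|d^*A\|^2,
\]
where $\nabla A$ collects all forward difference quotients of all components. Restricting to $\cH$ suppresses the torons, as in \cite{Dim22a}. After the Grassmann integral the partition function is
\begin{equation} \label{Z}
\sZ(N,e) = \exp(-\cE_N) \int_{\cH_0} \det(\fD_{eA} + m + \delta m_N) \exp\Big(-\frac12\|dA\|^2\Big) DA.
\end{equation}
The counterterms $\cE_N, \delta m_N$ vanish at $e=0$. The subspace $\cH_0$ is any complement in $\cH$ of the pure gauge fields. Appendix \ref{gauge} checks that the gauge of \cite{Dim22a} is of this kind.

Let $\bbP,\bbE$ refer to the standard Gaussian measure on $\cH$. By the Hodge decomposition, it induces the same measure on gauge orbits as the normalized Gaussian in (\ref{Z}). So we may use $\bbE$ for gauge invariant functions.

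\subsection{the effective action}

The operator in round brackets in (\ref{dirac}) is unitary. Hence $\operatorname{Re}\fD_A \geq 0$ and $\|\fD_A\| \leq 6/\ep$. Also $\ga_3\fD_A\ga_3 = \fD_A^*$. Therefore
\[
H(A) = \ga_3(\fD_A + m)
\]
is Hermitian, with spectrum in $\Sigma = \{x \in \bbR: m \leq |x| \leq K/\ep\}$, where $K = 6+m$. Its determinant is real and never zero, so it has constant sign. We define
\begin{equation}
W(A) = \log \frac{\det(\fD_A+m)}{\det(\fD_0+m)} = \tr\log|H(A)| - \tr\log|H(0)|.
\end{equation}
This function is smooth, periodic in each variable, and invariant under translations and gauge transformations. It is also even. Indeed the $\bar\ga_\mu$ form a representation equivalent to the $\ga_\mu$, so $\overline{\fD_A}$ is similar to $\fD_{-A}$.

Define a symmetric operator $T$ on $\cH$ and a function $V$ by
\begin{equation}
\langle h,Th\rangle = W''(0)[h,h], \qquad V(A) = W(A) - \frac12\langle A,TA\rangle.
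\end{equation}
By translation invariance, $T$ acts on the Fourier mode $k \neq 0$ as a Hermitian $3\times3$ matrix $T(k)$.

Momenta are points of $(\bbR/2\pi\ep^{-1}\bbZ)^3$, and $|p| \leq \pi/\ep$ is the distance to the origin. Gauge field momenta lie in $2\pi\bbZ^3$. Spinor momenta are shifted by $\pi$ in antiperiodic directions. The symbol of $H(0)$ is
\begin{equation} \label{symbol}
\hat H(p) = \ga_3\Big( i\sum_\mu \ga_\mu \frac{\sin \ep p_\mu}{\ep} + m + \frac{\ep}{2}\,\omega(p)^2 \Big), \qquad
\omega(p)^2 = \frac{2}{\ep^2}\sum_\mu (1-\cos\ep p_\mu).
\end{equation}
Its square is a scalar and is at least $\omega(p)^2 \geq c|p|^2$. So for $M \geq 1$ the symbol of $G_M = (H(0)-iM)^{-1}$ is bounded by $C(M+|p|)^{-1}$. Let $P_\la$ be the projection onto spinor momenta $|p| \leq \la$. The part of $H(a)$ linear in $a$ is
\begin{equation} \label{J}
J(a) = -i\ga_3 \sum_\mu \Big( \frac{1-\ga_\mu}{2}\, a_\mu S_\mu - \frac{1+\ga_\mu}{2}\, S_\mu^{-1} a_\mu \Big).
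\end{equation}

\subsection{the theorems}

A \emph{scale} is one of the numbers $\ell = \ep, L\ep, \dots, 1$. At scale $\ell$ we partition $\bbT$ into $\ell^{-3}$ cubes of side $\ell$, the partitions being nested. The letters $Q,Q'$ denote such cubes, and $\ell,\ell'$ denote their sides. Sums over cubes run over all scales. Let $\tilde Q$ be the set of sites within distance $2L\ell$ of $Q$. It is a cube of side $(4L+1)\ell$ if this is less than one, and is $\bbT$ otherwise. For $h \in \cH$ put
\[
h_Q = 1_{\tilde Q}\,\big( h - \text{the average of $h$ over $\tilde Q$} \big).
\]

\begin{defn}
A field $a \in \cH$ is \emph{regular} if for all powers $1 \leq M \leq \la$ of $L$
\begin{align}
\|P_\la J(a) P_\la\| &\leq \la^{3/5}, \label{R1} \\
\|P_\la J(a)(1-P_\la) G_M J(a) P_\la\| &\leq \la^{1/5}, \label{R2} \\
\ep^{1/2}\|a\|_{30} &\leq 1. \label{R3}
\end{align}
A field $b \in \cH$ is \emph{slowly varying} if $\ell^{1/2}\|b_Q\|_6 \leq \ell^{6/5}$ for every cube $Q$.
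\end{defn}

\begin{thm} \label{thm1}
There are constants $c_0,C$, independent of $N$, with the following properties.
\begin{enumerate}
\item $\|T(k)\| \leq C|k|^{-1}$. In particular $\|T\| \leq C$ and $\tr T^4 \leq C$.
\item If $a$ is regular and $|t| \leq c_0$, then (\ref{key}) holds for every $h \in \cH$.
\item If $a$ is regular, $b$ is slowly varying and $|t| \leq c_0$, then $V(ta+t^3b)$ differs from its Taylor polynomial of degree six in $t$ by at most $Ct^8$.
\end{enumerate}
\end{thm}

\begin{thm}[stability bound] \label{thm2}
Let $\delta m_N = 0$, and let $\cE_N$ be the Taylor polynomial of degree six at $e=0$ of $\log\bbE \exp W(eA)$. There are $e_*>0$ and $C$ such that for $|e| \leq e_*$ and all $N$
\begin{equation} \label{main}
\Big| \log\frac{\sZ(N,e)}{\sZ(N,0)} \Big| \leq Ce^2.
\end{equation}
In particular (\ref{stab}) holds for small $e$.
\end{thm}

\noindent\textbf{Remark.} A stability bound has content only if one says how the energy counterterm is found. In \cite{Dim22a} both counterterms are defined implicitly by the small field flow. Ours are a finite sum of lattice Feynman graphs. We do not claim that the two choices coincide.

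\section{Proof of theorem 1}

\subsection{a resolvent bound}

In this subsection and the next we fix a scale $\ell$, a regular field $a$, and any real gauge field $b$ with $\ell^{1/2}\|b\|_6 \leq 1$. For complex $|t|,|s| \leq 1$ put
\begin{equation} \label{Ats}
A = t\ell^{-2/5}a + sb.
\end{equation}
Since $\|f\|_\infty \leq \ep^{-3/q}\|f\|_q$, we have $\ep|a| \leq \ep^{2/5} \leq \ell^{2/5}$ and $\ep|b| \leq 1$. Hence $\ep|A| \leq 2$.

Let $u,v$ run over $1,L,L^2,\dots$. Define
\[
\Pi_1 = P_{1/\ell}, \qquad \Pi_u = P_{u/\ell} - P_{u/(L\ell)} \quad (u>1), \qquad \La = \sum_u u^{1/3}\Pi_u.
\]
The rank of $\Pi_u$ is at most $C(u/\ell)^3$. So the standard inequality (\ref{KSS}) of appendix \ref{standard} gives, for any function $f$,
\begin{equation} \label{mult}
\|f\La^{-1}\| \leq \|f\La^{-1}\|_{(q)} \leq C\ell^{-3/q}\|f\|_q \qquad (q \geq 10).
\end{equation}

\begin{lem} \label{resolvent}
There is a constant $0<c_0\leq \frac12$ such that for complex $|t|,|s| \leq 2c_0$ the inverse $R = (\ell H(A)-i)^{-1}$ exists and $\|\La R\La\| \leq C$.
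\end{lem}

\begin{proof}
Write $\ell H(A) - i = G^{-1} + X + Y$, where $G = \ell^{-1}G_{1/\ell}$ and $X = t\ell^{3/5}J(a)$. The operator $G$ commutes with the $\Pi_u$ and $\|G\Pi_u\| \leq C/u$. In particular $\|\La G\La\| \leq C$.

The remainder $Y$ is a sum of six terms. Each is the product of a constant matrix, a shift, and a function
\[
y = \ell\ep^{-1}\big(\exp(\pm i\ep A_\mu) - 1\big) \mp it\ell^{3/5}a_\mu.
\]
Since $\ep|A| \leq 2$ and $\ep|b| \leq 1$, we have $|y| \leq C|s|\ell|b| + C|t|^2\ell^{1/5}\ep|a|^2$. Apply (\ref{mult}) to the square roots of these two terms, with $q=12$ and $q=30$ respectively, and use (\ref{R3}). Since $\La$ commutes with shifts and constant matrices,
\begin{equation} \label{Y}
\|\La^{-1}Y\La^{-1}\| \leq \sum_y \big\||y|^{1/2}\La^{-1}\big\|^2 \leq C(|s|+|t|^2).
\end{equation}

Next split $X = X_+ + X_0 + X_-$, by summing the blocks $\Pi_uX\Pi_v$ over $u>v$, $u=v$ and $u<v$. Then
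\begin{equation} \label{factor}
\ell H(A) - i = (1+X_-G)\,G^{-1}(1+GX_+) + E, \qquad E = X_0 - X_-GX_+ + Y.
\end{equation}
By (\ref{R1}) we have $\|\Pi_uX\Pi_v\| \leq |t|\max(u,v)^{3/5}$. Since $\frac35<\frac23$, this gives $\|\La^{-1}X_0\La^{-1}\| \leq |t|$ and
\begin{equation} \label{tri}
\|\La GX_+\La^{-1}\| + \|\La^{-1}X_-G\La\| \leq C|t|\sum_{u>v} u^{\frac35-\frac23}\, v^{-\frac13} \leq C|t|.
\end{equation}
With $\la = \max(u,v)/\ell$ we have
\[
\Pi_uX_-GX_+\Pi_v = \Pi_uX(1-P_\la)GX\Pi_v.
\]
By (\ref{R2}) this has norm at most $|t|^2(uv)^{1/5}$, which is summable against $(uv)^{-1/3}$. Together with (\ref{Y}) we get $\|\La^{-1}E\La^{-1}\| \leq C(|t|+|s|)$.

Take $c_0$ small. By (\ref{tri}) the operator $R_1 = (1+GX_+)^{-1}G(1+X_-G)^{-1}$ satisfies $\|\La R_1\La\| \leq C$. By (\ref{factor}) we have $R = R_1\sum_{n\geq0}(-ER_1)^n$, and this series converges with the stated bound.
\end{proof}

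\subsection{local traces}

\begin{lem} \label{trace}
Let $Q$ have side $\ell$, let $A$ be given by (\ref{Ats}), and let $\phi$ be a Schwartz function. For real $|t|,|s| \leq c_0$ and $j+k \leq 8$,
\[
\big| \partial_t^j\partial_s^k \tr\big[1_Q\,\phi(\ell H(A))\big] \big| \leq C_\phi.
\]
Here $C_\phi$ depends only on $L$, $m$ and finitely many Schwartz seminorms of $\phi$.
\end{lem}

\begin{proof}
We first show that $\|1_QR^{10}\|_{(1)} \leq C$ for complex $|t|,|s| \leq 2c_0$, by the method of Combes and Thomas \cite{CoTh73}. Let $\rho(x) = \exp(-\alpha\dist(x,Q)/\ell)$ with $0<\alpha \leq 1$. Across a bond $\rho$ changes by a factor $1+O(\alpha\ep/\ell)$, and the hopping terms of $\ell H(A)$ are $O(\ell/\ep)$. So for $0 \leq n \leq 9$
\[
\rho^n\,\ell H(A)\,\rho^{-n} = \ell H(A) + B_n, \qquad \|B_n\| \leq C\alpha.
\]
Fix $\alpha$ so small that $\|B_nR\| \leq \frac12$. Then $\rho^nR\rho^{-n} = R(1+B_nR)^{-1}$. By (\ref{mult}) and lemma \ref{resolvent},
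\[
\|\rho^{n+1}R\rho^{-n}\|_{(10)} \leq 2\|\rho\La^{-1}\|_{(10)}\|\La R\| \leq C\ell^{-3/10}\|\rho\|_{10} \leq C.
\]
The product of these operators for $n=9,\dots,0$ is $\rho^{10}R^{10}$, and $\rho = 1$ on $Q$. H\"older's inequality proves the claim.

Now $R$ is analytic in $t,s$. By Cauchy's estimate on $|t|,|s| \leq c_0$, the derivatives of $1_QR^{10}$ up to order eight are bounded in trace norm. Those of $\cU = 1+2iR$ are bounded in operator norm. For real $t,s$ the operator $\cU$ is the Cayley transform of $\ell H(A)$, so it is unitary. By the Leibniz rule, the derivatives of $\cU^n$ up to order eight are then bounded by $C(1+|n|)^8$ for all $n \in \bbZ$.

The Schwartz function $(x-i)^{10}\phi(x)$ is a smooth function of $z = (x+i)/(x-i)$ on the unit circle. Its Fourier coefficients therefore satisfy $|d_n| \leq C_\phi(1+|n|)^{-10}$. Since
\[
1_Q\,\phi(\ell H(A)) = \sum_{n\in\bbZ} d_n\, 1_QR^{10}\,\cU^n,
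\]
the lemma follows by differentiating term by term.
\end{proof}

\subsection{localization}

\begin{lem} \label{decomp}
There are real functions $\phi_\ell$, one for each scale, bounded in Schwartz space uniformly in $\ell$ and $N$, such that
\begin{equation} \label{log}
\log|x| = \mathrm{const} - \sum_\ell \phi_\ell(\ell x) \qquad (x \in \Sigma).
\end{equation}
For $\ell<1$ the function $\phi_\ell(\ell x)$ agrees on $\Sigma$ with a polynomial of degree at most $2L\ell/\ep$, and $\phi_\ell(y) \geq c$ for $|y| \leq K$.
\end{lem}

\begin{proof}
Take a smooth $\psi \geq 0$ supported in $[L^{-1},L]$, with $\sum_{j\in\bbZ}\psi(L^{-j}y) = 1$ for $y>0$. For $|x| \leq 2K/\ep$ put $\theta = \arcsin(\ep x/(4LK))$, and define
\[
f_r(x) = \sum_{n\geq1}\psi(n/r)\,\frac{\cos 2n\theta}{n} \qquad (r = 1,L,L^2,\dots).
\]
This is a polynomial in $x$ of degree at most $2Lr$. The classical series $\sum_n n^{-1}\cos2n\theta = -\log|2\sin\theta|$ and summation by parts give $\sum_r f_r(x) = \mathrm{const} - \log|x|$ for $x \neq 0$.

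Put $y = r\ep x$. If $|y| \leq K$, then $|2n\theta| \leq 1$ in every term of $f_r$. Since $\psi(1)=1$, it follows that $f_r \geq c$ there.

By Poisson summation $f_r = \sum_{k\in\bbZ}\Psi(2r(\theta-\pi k))$, where the Schwartz function $\Psi$ is the Fourier transform of $\psi(|\xi|)/(2|\xi|)$. On $|y| \leq 2Kr$ the quantity $r\theta$ is comparable to $y$, and its derivatives in $y$ are bounded uniformly in $r$. Hence for all $j,q$
\begin{equation} \label{decay}
|\partial_y^j f_r| \leq C_{j,q}(1+|y|)^{-q} \qquad (|y| \leq 2Kr).
\end{equation}

Let $\chi$ be smooth, equal to one on $[-K,K]$, and supported in $(-2K,2K)$. For $\ell<1$ set $\phi_\ell(\ell x) = \chi(\ep x)f_{\ell/\ep}(x)$. For $\ell=1$ set
\[
\phi_1(x) = \chi(\ep x)\big(1-\chi(2Kx/m)\big)\sum_{r\geq1/\ep}f_r(x).
\]
Here $|x| \geq m/2$ on the support, so (\ref{decay}) shows that the series converges in Schwartz space, uniformly in $N$. The cutoffs equal one on $\Sigma$, so (\ref{log}) holds.
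\end{proof}

We now have the expansion
\begin{equation} \label{expand}
W(A) = \sum_Q\big(w_Q(A) - w_Q(0)\big), \qquad w_Q(A) = -\tr\big[1_Q\,\phi_\ell(\ell H(A))\big].
\end{equation}

\begin{lem} \label{small}
Let $a$ be regular, $h \in \cH$, and $\eta \geq \ell^{1/2}\|h_Q\|_6$. For real $t,s$ with $|t| \leq c_0$ and $|s|\eta \leq c_0$, and for $j+k \leq 8$,
\begin{equation} \label{cube}
|\partial_t^j\partial_s^k\, w_Q(ta+sh)| \leq C\ell^{2j/5}\eta^k.
\end{equation}
The same holds if $\phi_\ell$ is replaced by $\phi_\ell^2$ in the definition of $w_Q$.
\end{lem}

\begin{proof}
We claim that $h$ may be replaced by $h_Q$. If $\tilde Q = \bbT$, then $h_Q = h$. Otherwise $(4L+1)\ell<1$. By lemma \ref{decomp}, either trace is then a sum over closed paths that start in $Q$ and have at most $4L\ell/\ep$ steps. The gauge field enters only through its line integral along the path. Such a path stays in $\tilde Q$, and it is too short to wind around the torus. So the line integral of a constant field vanishes, and the claim follows.

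If $\eta=0$, then $h_Q=0$ and we apply lemma \ref{trace} with $b=0$. Otherwise we apply it with $b = h_Q/\eta$, in the variables $\ell^{2/5}t$ and $\eta s$.
\end{proof}

\subsection{large fields}

Fix $h \in \cH$. With $C_S$ the constant in the Sobolev inequality (\ref{sobolev}), define
\[
\eta_Q = C_S\,\ell^{1/2}\|1_{\tilde Q}\nabla h\| \ \geq\ \ell^{1/2}\|h_Q\|_6.
\]
At each scale the enlarged cubes have bounded overlap. Also $Q' \subset Q$ implies $\tilde Q' \subset \tilde Q$. Summing a geometric series over scales, we get
\begin{equation} \label{pack}
\sum_{Q \text{ of side } \ell}\eta_Q^2 \leq C\ell\|\nabla h\|^2, \qquad
\sum_Q\eta_Q^2 \leq C\|\nabla h\|^2, \qquad
\sum_{Q'\subset Q}\eta_{Q'}^2 \leq C\eta_Q^2.
\end{equation}

\begin{lem} \label{large}
If $a$ is regular and $|t| \leq c_0$, then $|w_Q(ta+h)| \leq C(1+\eta_Q^2)$ for every $Q$.
\end{lem}

\begin{proof}
Let $H = H(ta+h)$. We count its low lying states in $Q$ by
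\[
n(Q) = \tr\big[1_Q\,\mathbf{1}(\ell|H| \leq K)\big].
\]
The spectral projection grows when $\ell$ decreases. Hence $n(Q) \leq \sum n(Q')$ for any partition of $Q$ into cubes $Q'$.

Call $Q'$ \emph{terminal} if it is a single site, or if $\ell'<1$ and $\eta_{Q'} \leq c_0$. For a single site $n(Q') \leq 4$. In the second case lemmas \ref{decomp} and \ref{small} give
\[
n(Q') \leq C\tr\big[1_{Q'}\,\phi_{\ell'}^2(\ell'H)\big] \leq C.
\]
Starting from $Q$, subdivide each cube that is not terminal into $L^3$ cubes, until only terminal cubes remain. Apart from $\bbT$ itself, a subdivided cube has $\eta_{Q'}>c_0$. By (\ref{pack}) there are at most $1+C\eta_Q^2$ subdivisions. Therefore
\begin{equation} \label{count}
n(Q) \leq C(1+\eta_Q^2).
\end{equation}

For $x \in \Sigma$ we have
\[
|\phi_\ell(\ell x)| \leq C(1+\ell|x|)^{-4} \leq C\sum_{\ell'\leq\ell}(\ell'/\ell)^4\,\mathbf{1}(\ell'|x| \leq K).
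\]
For the second step keep only the largest $\ell' \leq \ell$ with $\ell'|x| \leq K$, which exists since $\ep|x| \leq K$. There are $(\ell/\ell')^3$ cubes of side $\ell'$ in $Q$. So (\ref{count}) and (\ref{pack}) give
\[
|w_Q(ta+h)| \leq C\sum_{Q'\subset Q}(\ell'/\ell)^4(1+\eta_{Q'}^2) \leq C(1+\eta_Q^2). \qedhere
\]
\end{proof}

\subsection{the sum over cubes}

We can now prove the three parts of theorem \ref{thm1}.

\medskip\noindent\textbf{Part 1.}
Let $h$ be real, with $\|h\|=1$ and Fourier support in $\{k,-k\}$. Then $|h_Q| \leq C\min(1,\ell|k|)$. By lemma \ref{small} with $a=0$,
\[
|\langle h,Th\rangle| \leq C\sum_Q\ell\|h_Q\|_6^2 \leq C\sum_\ell\ell^{-1}\min(1,\ell|k|)^2 \leq C|k|.
\]
On the other hand $\langle h,h\rangle = \omega(k)^2 \geq c|k|^2$. These fields span an invariant subspace of the symmetric operator $T$, so $\|T(k)\| \leq C|k|^{-1}$.

\medskip\noindent\textbf{Part 2.}
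Let $g(s) = w_Q(ta+sh)$. We claim that
\[
|g(1) - g(0) - g'(0)| \leq C\eta_Q^2.
\]
If $\eta_Q \leq c_0$, this is Taylor's formula with (\ref{cube}). If $\eta_Q>c_0$, each of the three terms is separately bounded by $C\eta_Q^2$: the first by lemma \ref{large}, the others by (\ref{cube}) at $s=0$. Summing with (\ref{expand}) and (\ref{pack}), we obtain
\begin{equation} \label{second}
|W(ta+h) - W(ta) - W'(ta)[h]| \leq C\|\nabla h\|^2.
\end{equation}

The function $t \mapsto W'(ta)[h]$ is odd, and its derivative at zero is $\langle a,Th\rangle$. By (\ref{cube}), the Schwarz inequality and (\ref{pack}), its third derivative is bounded by
\[
C\sum_Q\ell^{6/5}\eta_Q \leq C\sum_\ell\ell^{6/5}\,\ell^{-3/2}\,\ell^{1/2}\|\nabla h\| \leq C\|\nabla h\|.
\]
Hence
\begin{equation} \label{first}
|W'(ta)[h] - t\langle a,Th\rangle| \leq C|t|^3\|\nabla h\| \leq C(t^6+\|\nabla h\|^2).
\end{equation}
Since $V(ta+h) - V(ta) = W(ta+h) - W(ta) - t\langle a,Th\rangle - \frac12\langle h,Th\rangle$, the bound (\ref{key}) follows from (\ref{second}), (\ref{first}) and $\|T\| \leq C$.

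\medskip\noindent\textbf{Part 3.}
Let $g(t,s) = w_Q(ta+sb)$. The eighth derivative of $g(t,t^3)$ is a fixed linear combination of the terms $t^{j+3k-8}\partial_t^j\partial_s^kg$ with $j+k \leq 8 \leq j+3k$. By (\ref{cube}) with $\eta = \ell^{6/5}$, each term is at most $C\ell^{2(j+3k)/5} \leq C\ell^{16/5}$. So the eighth derivative of $W(ta+t^3b)$ is bounded by $C\sum_\ell\ell^{16/5-3} \leq C$.

The function $V(ta+t^3b)$ has the same eighth derivative, because the two differ by a polynomial of degree six. It is even in $t$, so its Taylor series has no term of degree seven. Taylor's formula finishes the proof. \qed

\section{Convergence}

\subsection{typical fields}

Write $A(x) = \sum_k\hat A(k)\exp(ikx)$. Under $\bbP$ the covariance matrix of $\hat A(k)$ is $\omega(k)^{-2}I$ for $k \neq 0$. We need slightly more general fields.

\begin{lem} \label{typical}
Let $A$ be a centered, translation invariant Gaussian field in $\cH$. Suppose $\hat A(k)$ has covariance $\omega(k)^{-2}(I+r(k))$ with $\|r(k)\| \leq |k|^{-1}$. Then for $\beta \geq 1$ the field $A/\beta$ is regular with probability at least $1-C\beta^{-2}$.
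\end{lem}

\begin{proof}
Write $J = J(A)$. We show that for $1 \leq M \leq \la$
\begin{equation} \label{moments}
\begin{gathered}
\bbE\,\ep\|A\|_{30}^2 \leq C, \qquad \bbE\|P_\la JP_\la\|^2 \leq C\la^{1.01}, \\
\bbE\|P_\la J(1-P_\la)G_MJP_\la\| \leq C\la^{0.02}.
\end{gathered}
\end{equation}
Markov's inequality, summed over the powers $M \leq \la$ of $L$, then gives the lemma.

\medskip\noindent\textbf{A.}
Let $A^\la$ be the part of $A$ with $|k| \leq 2\la$. Then $A^\la(x)$ has variance at most $C\la$, and $A(x)$ has variance at most $C/\ep$. The latter gives the first bound.

A function with $n$ Fourier modes satisfies $\|f\|_\infty^2 \leq n\|f\|^2$. Apply this to $f = (A^\la_\mu)^{300}$, for which $n \leq C\la^3$. We get $\bbE\|A^\la\|_\infty^{600} \leq C\la^{303}$, and so $\bbE\|A^\la\|_\infty^2 \leq C\la^{1.01}$. Since $P_\la JP_\la = P_\la J(A^\la)P_\la$, the second bound follows.

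\medskip\noindent\textbf{B.}
For the third bound put $\kappa = (L\la)^2 \geq 4\la$, and write $1-P_\la = (P_\kappa-P_\la) + (1-P_\kappa)$. Split the first term into shells $P_\sigma - P_{\sigma/L}$, on which $G_M$ is $O(1/\sigma)$. By part A its contribution is at most
\[
C\sum_{\la<\sigma\leq\kappa}\sigma^{-1}\,\bbE\|P_\sigma JP_\sigma\|^2 \leq C\kappa^{0.01} \leq C\la^{0.02}.
\]

It remains to show that $F = P_\la J(1-P_\kappa)G_MJP_\la$ has $\bbE\|F\| \leq C$. For $|p|,|p'| \leq \la$ its matrix elements are
\begin{equation} \label{F}
F(p,p') = \sum_{|q|>\kappa}\sum_{\mu,\nu} v_\mu(p,q)\,\hat G_M(q)\,v_\nu(q,p')\,\hat A_\mu(p-q)\hat A_\nu(q-p').
\end{equation}
By (\ref{J}) the vertices are bounded and $v_\mu(p,q) = i\ga_3\ga_\mu + O(\ep|p|+\ep|q|)$. The term with index $q$ has variance $O(|q|^{-6})$. By Wick's rule it is uncorrelated with the term $q'$ unless $q'=q$ or $q' = p+p'-q$. So $F(p,p')$ has variance at most $C\kappa^{-3}$, and
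\[
\bbE\|F-\bbE F\|_{(2)}^2 \leq C\la^6\kappa^{-3} \leq C.
\]

\medskip\noindent\textbf{C.}
The mean $\bbE F$ is diagonal in $p$. The terms of $\bbE F(p,p)$ are $O(|q|^{-3})$, so a cancellation is needed. We make three replacements:
\begin{itemize}
\item each vertex by its leading part $i\ga_3\ga_\mu$;
\item the covariance of $\hat A(p-q)$ by $\omega(q)^{-2}I$, with error $O(\la|q|^{-3})$;
\item $\hat G_M(q) = (\hat H(q)+iM)/(\hat H(q)^2+M^2)$ by its odd part in $q$, with error $O(\ep+\la|q|^{-2})$ by (\ref{symbol}).
\end{itemize}
The resulting summand is odd in $q$, so its sum is zero. The total error is at most
\[
C\sum_{\kappa<|q|\leq\pi/\ep}\big(\ep|q|^{-2} + \la|q|^{-4}\big) \leq C.
\]
Thus $\|\bbE F\| \leq C$, and (\ref{moments}) is proved.
\end{proof}

\noindent\textbf{Remark.} The cancellation in part C is the reason that no mass counterterm is needed.

\begin{lem} \label{slow}
Under $\bbP$, for $\beta \geq 1$, the field $TA/(2\beta^3)$ is slowly varying with probability at least $1-C\beta^{-2}$.
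\end{lem}

\begin{proof}
Let $B = TA$. By theorem \ref{thm1}, part 1,
\[
\bbE|B(x)-B(y)|^2 \leq C\sum_{k\neq0}|k|^{-4}\min(1,|k||x-y|)^2 \leq C|x-y|.
\]
So $B_Q(x)$ is Gaussian with variance at most $C\ell$. Since $\tilde Q$ has volume at most $C\ell^3$, we get $\bbE(\ell^{1/2}\|B_Q\|_6)^{12} \leq C\ell^{18}$. The condition at $Q$ therefore fails with probability at most $C\beta^{-36}\ell^{18-72/5} = C\beta^{-36}\ell^{18/5}$. Since $18/5>3$, this is summable over all cubes.
\end{proof}

\subsection{the boson integral}

We absorb the quadratic part of $W$ in the Gaussian. Let $e$ be so small that $e^2\|T(k)\| \leq \frac12|k|^{-1}$ for all $k$. Put
\[
\Gamma = (1-e^2T)^{-1/2}, \qquad \Phi(A) = V(e\Gamma A).
\]
The change of variables $A \to \Gamma A$ gives
\begin{equation} \label{change}
\log\bbE\exp W(eA) = -\frac12\tr\log(1-e^2T) + \log\bbE\exp\Phi.
\end{equation}

Let $\cP(A)$ be the Taylor polynomial of degree six in $e$ of $V(eA+\frac12e^3TA)$. If $W_n$ is the term of degree $n$ in the Taylor series of $W$, then
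\begin{equation} \label{poly}
\cP(A) = e^4W_4(A) + e^6\Big(W_6(A) + \frac12W_4'(A)[TA]\Big).
\end{equation}
This is a polynomial in $A$ of degree at most six.

\begin{lem} \label{good}
For small $e$ there is a closed set $\cG \subset \cH$ with $\bbP(\cG) \geq 1-10^{-7}$, such that for $A \in \cG$ and $h \in \cH$
\begin{equation} \label{onG}
|\Phi(A+h) - \Phi(A)| \leq Ce^2(1+\|\nabla h\|^2), \qquad |\Phi(A) - \cP(A)| \leq Ce^6.
\end{equation}
\end{lem}

\begin{proof}
Let $\Delta = 1+\frac12e^2T-\Gamma$. Define $\cG$ by the following conditions:
\begin{itemize}
\item $A/\beta$ and $\Gamma A/\beta$ are regular;
\item $TA/(2\beta^3)$ is slowly varying;
\item $\langle\Delta A,\Delta A\rangle \leq \beta^2e^8$.
\end{itemize}
Lemma \ref{typical} applies to both $A$ and $\Gamma A$. Also $\bbE\langle\Delta A,\Delta A\rangle = \tr\Delta^2 \leq Ce^8\tr T^4 \leq Ce^8$. With lemma \ref{slow} we find $\bbP(\cG^c) \leq C\beta^{-2}$, where $C$ does not depend on $e$ or $N$. Fix $\beta$ so that this is at most $10^{-7}$, and then require $\beta|e| \leq c_0$.

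Use (\ref{key}) with $t = \beta e$ and $a = \Gamma A/\beta$. The shift $e\Gamma h$ gives the first bound. The shift $e\Delta A$ gives
\[
\big|V(eA+\tfrac12e^3TA) - \Phi(A)\big| \leq Ce^6.
\]
The second bound now follows from theorem \ref{thm1}, part 3, with $a = A/\beta$ and $b = TA/(2\beta^3)$.
\end{proof}

\begin{lem} \label{conc}
For small $e$ we have $|\log\bbE\exp\Phi - \bbE\cP| \leq Ce^2$.
\end{lem}

\begin{proof}
Let $\zeta$ be a median of $\Phi$. The sets $\cG_\pm = \cG\cap\{\pm(\Phi-\zeta) \geq 0\}$ each have probability at least $\frac14$. Let $D(A)$ be the larger of the distances in $\cH$ from $A$ to $\cG_+$ and to $\cG_-$. By the concentration inequality (\ref{maurey}),
\begin{equation} \label{tail}
\bbE\exp(D^2/4) \leq 8.
\end{equation}
Apply the first bound in (\ref{onG}) at a nearest point of $\cG_-$ to bound $\Phi$ above, and at a nearest point of $\cG_+$ to bound it below. This gives, on all of $\cH$,
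\begin{equation} \label{everywhere}
|\Phi - \zeta| \leq Ce^2(1+D^2).
\end{equation}
If $Ce^2 \leq \frac14$, then (\ref{tail}), (\ref{everywhere}) and Jensen's inequality yield $|\log\bbE\exp\Phi - \zeta| \leq Ce^2$.

It remains to compare $\zeta$ with $\bbE\cP$. Let $\xi = \cP-\zeta$. By (\ref{onG}) and (\ref{everywhere}) we have $|\xi| \leq Ce^2$ on $\cG\cap\{D \leq 10\}$. By (\ref{tail}) the complement of this set has probability at most $2\cdot10^{-7}$. The Schwarz inequality and (\ref{hyper}) give
\[
\bbE\xi^2 \leq Ce^4 + (2\cdot10^{-7})^{1/2}(\bbE\xi^4)^{1/2} \leq Ce^4 + (2\cdot10^{-7})^{1/2}\,3^6\,\bbE\xi^2 \leq Ce^4 + \frac12\bbE\xi^2.
\]
Hence $|\bbE\cP - \zeta| \leq Ce^2$.
\end{proof}

\subsection{the stability bound}

\begin{proof}[Proof of theorem \ref{thm2}]
Since $\tr T^4 \leq C$, we may truncate the trace in (\ref{change}) after three terms, with error $Ce^8$. By lemma \ref{conc},
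\begin{equation} \label{final}
\Big|\log\bbE\exp W(eA) - \Big(\sum_{j=1}^3\frac{e^{2j}}{2j}\tr T^j + \bbE\cP\Big)\Big| \leq Ce^2
\end{equation}
uniformly in $N$.

The expression in round brackets is a polynomial of degree at most six in $e$. To identify it, fix $N$ and let $e \to 0$. All derivatives of $W$ are bounded, since $W$ is smooth and periodic, and $V$ vanishes to fourth order at the origin. So $\Phi = O(e^4)$ and $\Phi - \cP = O(e^8)$, with constants that grow polynomially in $A$. Also $|\Phi| \leq Ce^2\|\nabla A\|^2$, by (\ref{key}) with $t=0$. Hence $\log\bbE\exp\Phi = \bbE\cP + O(e^8)$ at fixed $N$. By (\ref{change}) the bracket is therefore the Taylor polynomial $\cE_N$.

Finally $\sZ(N,e)/\sZ(N,0) = \exp(-\cE_N)\,\bbE\exp W(eA)$. So (\ref{final}) is the bound (\ref{main}), and (\ref{stab}) follows once $Ce^2 \leq \log\frac32$.
\end{proof}

\noindent\textbf{Remarks.}
\begin{enumerate}
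\item The proof also gives a statement free of counterterms. Consider the probability measure proportional to $\exp W(eA)\,d\bbP$, and its density with respect to the Gaussian law of $\Gamma A$. By (\ref{tail}) and (\ref{everywhere}), this density is within $Ce^2$ of one in $L^2$, uniformly in $N$.

\item The constants are uniform for $m$ in compact subsets of $(0,\infty)$. So any mass counterterm with $|\delta m_N| \leq m/2$ is also allowed. One computes $\cE_N$ at mass $m+\delta m_N$ and adds $\log[\det(\fD_0+m+\delta m_N)/\det(\fD_0+m)]$.

\item We do not construct the block averaged densities that are the intermediate step in \cite{Dim22a}. As there, the volume is fixed and the limit $N \to \infty$ is not taken.
\end{enumerate}

\appendix

\section{Gauge fixing} \label{gauge}

In \cite{Dim22a} the model is scaled to a unit lattice, where the counterterms are $m_0 = \ep\,\delta m_N$ and $\varepsilon_0 = -\ep^3\cE_N$. Let $A^{(j)} = \mathcal{Q}^jA$ be the $j$-fold block average of $A$, and let $n$ be the last step. The gauge is fixed there by delta functions imposing the linear conditions
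\[
\tau A^{(j)} = 0 \quad (j<n), \qquad \tau^*A^{(n)} = 0, \qquad \mathcal{Q}^*A^{(n)} = 0.
\]
The first is an axial gauge in each $L$-block, and the second is an axial gauge on the last torus. The third sets the mean of $A^{(n)}$ to zero. Block averaging preserves the mean, so the third condition says that $A \in \cH$.

Under $A \to A - df$ we have $A^{(j)} \to A^{(j)} - df^{(j)}$, where $f^{(j)}$ is the $j$-fold block average of $f$. The condition at level $n$ holds for exactly one $f^{(n)}$, up to a constant. The condition at level $j<n$ prescribes $f^{(j)}$ up to one constant in each block, and these constants are fixed by $f^{(j+1)}$. So every gauge orbit in $\cH$ contains exactly one solution. The delta functions thus give a multiple of Lebesgue measure on a subspace $\cH_0$ as in (\ref{Z}). The multiple cancels in $\sZ(N,e)/\sZ(N,0)$.

\section{Standard inequalities} \label{standard}

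We used the following four facts.

\begin{enumerate}
\item (Sobolev-Poincar\'e) If $f$ has mean zero on a lattice cube $\Omega$ of any size and spacing, then
\begin{equation} \label{sobolev}
\|1_\Omega f\|_6 \leq C_S\|1_\Omega\nabla f\|_2
\end{equation}
with a universal $C_S$. This is the usual inequality on a cube in $\bbR^3$, applied to the multilinear interpolation of $f$.

\item (Kato-Seiler-Simon) For scalar functions $f,g$ acting on spinors on $\bbT$, and $q \geq 2$,
\begin{equation} \label{KSS}
\|f(x)g(p)\|_{(q)} \leq 2\|f\|_q\Big(\sum_p|g(p)|^q\Big)^{1/q}.
\end{equation}
The cases $q=2$ and $q=\infty$ are immediate. The others follow by interpolation, as in \cite[Theorem 4.1]{Sim05}.

\item (Gaussian concentration \cite{Mau91}) For the standard Gaussian measure on a finite dimensional real Hilbert space and a Borel set $B$,
\begin{equation} \label{maurey}
\bbE\exp\big(\tfrac14\dist(A,B)^2\big) \leq 1/\bbP(B).
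\end{equation}

\item (Hypercontractivity \cite[Chapter 5]{Jan97}) If $\xi$ is a real polynomial of degree at most $n$ in Gaussian variables, then
\begin{equation} \label{hyper}
(\bbE\xi^4)^{1/2} \leq 3^n\,\bbE\xi^2.
\end{equation}
\end{enumerate}

\end{document}
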